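\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Que}[Thm]{Question}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\bp{\mathbf p}
\def\CP{\mathrm{CP}}
\def\Card{\mathrm{Card}}

\title[Limit laws at non-periodic points]{Limit laws for hitting times at non-periodic points of exponentially mixing systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dolgopyat, Fayad and Liu conjectured that, for an exponentially mixing diffeomorphism with a smooth invariant measure, visits to small balls obey the Poisson Law at every non-periodic point. We disprove the conjecture in every dimension $d\ge3$ and determine which laws do occur. For systems that are exponentially mixing of all orders, the limit laws at non-periodic points are exactly the compound Poisson laws with bounded cluster size. No other law arises, even along a subsequence, and in every dimension $d\ge7$ each of these laws is the limit at a non-recurrent point of a $C^\infty$ system. The same examples give new exponents in the MultiLog Law.
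\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theory of rare events in dynamics is organized around a dichotomy. Visits of a chaotic orbit to a small ball come in clusters when the center is periodic, and they are asymptotically Poisson when it is not. This has been proved for many hyperbolic systems, and one would like to know whether it follows from rapid mixing alone.

Let $f$ be a $C^2$ diffeomorphism of a closed $d$-dimensional Riemannian manifold $M$. Suppose that $f$ preserves a \emph{smooth measure} $\mu$, that is, a probability with a smooth positive density. The system is \emph{exponentially mixing of all orders} if for every $r\ge1$ there are $C_r,c_r>0$ such that
\begin{equation}\label{EM}
\Big|\int\prod_{i=0}^r\phi_i\circ f^{k_i}\,d\mu-\prod_{i=0}^r\int\phi_i\,d\mu\Big|
\le C_r\,e^{-c_r\min_i(k_{i+1}-k_i)}\prod_{i=0}^r\|\phi_i\|_{\rm Lip}
\end{equation}
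for all $k_0<\dots<k_r$. Given $x\in M$ and $\tau>0$, choose $\xi$ according to $\mu$ and put
$$N_{\rho,\tau}=\Card\{1\le k\le\tau/\mu(B(x,\rho)):\ f^k\xi\in B(x,\rho)\}.$$
Dolgopyat, Fayad and Liu proved that under \eqref{EM}, for almost every $x$, the law of $N_{\rho,\tau}$ tends to the Poisson law of mean $\tau$ as $\rho\to0$. They conjectured that this holds for \emph{all} non-periodic $x$ \cite[Theorem 5.1 and Conjecture 5.2]{DFL}.

\medskip
\noindent{\sc Failure of the Poisson Law.} The conjecture is false. It can fail along every sequence of radii, at points which are not even recurrent.

\begin{Thm}\label{ThA}
For every $d\ge3$ there is a $C^\infty$ diffeomorphism of a closed connected $d$-manifold, exponentially mixing of all orders for a smooth measure, and an embedded $(d-1)$-dimensional disc of non-recurrent points with the following property. For every $x$ in the disc, every Riemannian metric and every $\tau>0$, no subsequential limit law of $N_{\rho,\tau}$ as $\rho\to0$ is Poisson.
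\end{Thm}

\noindent{\sc Classification of the limit laws.} Let $\bp=(p_1,\dots,p_m)$ be a probability vector. Denote by $\CP(\tau,\bp)$ the law of $\sum_j j\mathcal X_j$, where the $\mathcal X_j$ are independent Poisson variables with means $\tau p_j/j$. Thus $p_j$ is the proportion of visits which belong to clusters of size $j$. Our main result describes what replaces the conjecture.

\begin{Thm}\label{ThB}
(a) Let $f$ be a $C^2$ diffeomorphism which is exponentially mixing of all orders for a smooth measure. There is $m$ such that, at every non-periodic point, every subsequential limit law of $N_{\rho,\tau}$ is $\CP(\tau,\bp)$ for some $\bp=(p_1,\dots,p_m)$.

(b) Conversely, let $\bp$ be any finite probability vector and let $d\ge7$. There is a $C^\infty$ diffeomorphism of a closed connected $d$-manifold, exponentially mixing of all orders for a smooth measure, and a non-recurrent point $x$ such that
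$$N_{\rho,\tau}\Rightarrow\CP(\tau,\bp)\quad\text{as }\rho\to0$$
for every Riemannian metric and every $\tau>0$.
\end{Thm}

In particular, the extremal index $\sum_jp_j/j$ at a non-periodic point can be any number in $(0,1]$, while for a given system it is bounded away from zero.

\medskip
\noindent{\sc New exponents in the MultiLog Law.} Let $d_n^{(r)}(x,\xi)$ be the $r$-th smallest of the distances $d(x,f^k\xi)$, $1\le k\le n$. In \cite{DFL} the upper limit below is shown to be $1/(rd)$ for almost every $x$ and, under additional assumptions, $1/d$ for topologically generic $x$. Intermediate values also occur.

\begin{Thm}\label{ThC}
Let $m\ge2$ and $p_m=1$. The example in Theorem \ref{ThB}(b) can be chosen so that for all $r\ge1$ and almost every $\xi$
$$\limsup_{n\to\infty}\frac{|\ln d_n^{(r)}(x,\xi)|-\frac1d\ln n}{\ln\ln n}=\frac1{d\lceil r/m\rceil}.$$
\end{Thm}

\noindent{\sc The construction.} The examples are time one maps of volume preserving flows with saddles. The point $x$ lies on a separatrix, and nearby orbits are sent several times around a loop which brings them back close to $x$. This alone produces no clusters. The time one map sees a return only if the duration of the lap is within $O(\rho)$ of an integer, whereas that duration varies by an amount of order one across the ball. We therefore insert a smooth device which \emph{rounds the lap time to an integer}. The rounding is too irregular for the mixing theorem that we use, so each orbit afterwards runs through a second loop, where the opposite correction is made. Seen from a global section, the flow is then a suspension of a baker's map with a tame roof function.

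Section \ref{ScBound} proves Theorem \ref{ThB}(a). The flows are built in Section \ref{ScFlow}, and their mixing is established in Section \ref{ScMix}. Section \ref{ScVisits} proves Theorems \ref{ThA} and \ref{ThB}(b), and Section \ref{ScLog} proves Theorem \ref{ThC}. Earlier work is discussed in the notes closing each section. The appendix constructs the elementary piece from which the flows are assembled. The letters $C,c$ denote positive constants whose values may change.

\section{Bounded clusters at non-periodic points.}\label{ScBound}

\subsection{The result.}
Fix $x$. Write $B=B(x,\rho)$, $\mu_B=\mu(\cdot\,|B)$ and $L=\lceil\ln^2\rho\rceil$. For $\xi\in B$ let
$$\zeta(\xi)=\Card\{|k|\le L:\ f^k\xi\in B\},\qquad\text{and put}\qquad p_j(\rho)=\mu_B(\zeta=j).$$

\begin{Thm}\label{ThCluster}
Assume \eqref{EM}. There is $m$ such that for every non-periodic $x$:

(a) $\mu_B(\zeta>m)\to0$ as $\rho\to0$;

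(b) if $p_j(\rho)\to p_j$ for all $j\le m$ along a sequence $\rho\to0$, then $N_{\rho,\tau}\Rightarrow\CP(\tau,\bp)$ along this sequence.
\end{Thm}

Theorem \ref{ThB}(a) follows, since every sequence of radii has a subsequence as in (b).

\subsection{Short returns.}

\begin{Lem}\label{LmShort}
There are $K>\eps>0$ such that for all $x$ and all small $\rho$:

(a) $\mu_B(f^{-k}B)\le C\mu(B)$ if $k\ge K|\ln\rho|$;

(b) $\mu_B(f^{-k}B)\le Ce^{-k/(4K)}$ if $1\le k\le\eps|\ln\rho|$.
\end{Lem}

\begin{proof}
Apply \eqref{EM} to two bump functions with Lipschitz norms $O(1/\rho)$. If $K$ is large, the error is $O(\rho^{2d})$ for $k\ge K|\ln\rho|$. Taking majorants of $1_B$ gives (a). Taking a minorant of $1_B$ and a majorant of $1_{B(x,\sqrt\rho)}$ gives
\begin{equation}\label{Escape}
f^kB\not\subset B(x,\sqrt\rho)\quad\text{for }k\ge K|\ln\rho|.
\end{equation}

For (b) we may suppose that $B\cap f^{-k}B\ne\emptyset$. Let $\Lambda=\max(1,\sup_{B(x,\sqrt\rho)}\|Df^k\|)$. Then $d(f^kx,x)\le2\Lambda\rho$, so $f^kB(x,s)\subset B(x,3\Lambda s)$ for $\rho\le s\le\sqrt\rho$. Take $i=\lceil K|\ln\rho|/k\rceil\le2K|\ln\rho|/k$. If $(3\Lambda)^i\rho\le\sqrt\rho$, iterating the inclusion $i$ times contradicts \eqref{Escape}. Therefore
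$$3\Lambda\ge e^{k/(4K)}.$$
It remains to show that $\mu_B(f^{-k}B)\le C/\Lambda$, and we may assume $\Lambda\ge10$. Choose $\eps$ so that the first two derivatives of $f^k$ are $O(\rho^{-1/4})$. Work in normal coordinates at $x$. The matrix $Df^k$ varies by $o(1)$ on $B(x,\sqrt\rho)$, so $\|Df^k(x)\|\ge\Lambda/4$. On $B$ the map $f^k$ differs from its affine part by less than $\rho$. Hence $B\cap f^{-k}B$ lies in a slab of width $O(\rho/\Lambda)$, as required.
\end{proof}

\subsection{Counting clusters. Proof of Theorem \ref{ThCluster}.}
Call $\xi\in B$ \emph{regular} if $f^k\xi\notin B$ for $K|\ln\rho|\le|k|\le3L$. Let $B'$ consist of the points of $B$ all of whose visits to $B$ at times $|k|\le L$ are regular. Lemma \ref{LmShort}(a) gives $\mu_B(B\setminus B')=O(L^2\rho^d)$.

For $\xi\in B'$, call the set of these visits the \emph{cluster} of $\xi$. They occur at times $|k|<K|\ln\rho|$. Each of them belongs to $B'$ and has the same cluster. Let
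$$E_j=\{\xi\in B:\ \zeta(\xi)=j,\ f^{-k}\xi\notin B\text{ for }1\le k\le L\}.$$
The first return map to $B$ preserves $\mu_B$, and for this map $B'\cap\{\zeta=j\}$ is a tower of height $j$ with base $B'\cap E_j$. Thus
\begin{equation}\label{Ej}
\mu_B(E_j)=p_j(\rho)/j+o(1).
\end{equation}

(a) Let $Y\subset B$ be the set of points which return by time $\eps|\ln\rho|$. Since $x$ is not periodic, the least $k\ge1$ with $B\cap f^{-k}B\ne\emptyset$ tends to infinity. So $\mu_B(Y)\to0$ by Lemma \ref{LmShort}(b). Put $m=\lceil2K/\eps\rceil$. Among any $m+1$ consecutive members of a cluster, one belongs to $Y$. Therefore $\mu_B(B'\cap\{\zeta>m\})\le(2m+1)\mu_B(Y)\to0$.

(b) Let $n=\lfloor\tau/\mu(B)\rfloor$ and let $N_j$ count the visits to $E_j$ at times $1,\dots,n$. With probability $1-o(1)$, all visits to $B$ at these times lie in $B'\cap\{\zeta\le m\}$ and none occurs within $L$ of $1$ or $n$. In that case $N_{\rho,\tau}=\sum_{j\le m}jN_j$.

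To find the factorial moments of the $N_j$, consider
$$P=\mu\Big(\bigcap_{i=1}^rf^{-k_i}E_{j_i}\Big),\qquad k_1<\dots<k_r.$$
If some gap $k_{i+1}-k_i$ is at most $L$, then $P=0$. Otherwise $P=O(\mu(B)^r)$, by \eqref{EM} applied to majorants of $1_B$. Hence the $O(n^{r-1}L^2)$ tuples having a gap smaller than $L^2$ contribute $o(1)$ in total.

Suppose that all gaps are at least $L^2$. Take $0\le\phi\le1$ with $\|\phi-1_B\|_{L^1}=O(\rho^{dr+1})$ and $\|\phi\|_{\rm Lip}=O(\rho^{-dr-1})$. The indicator of $E_j$ is a Boolean function of the variables $1_B\circ f^k$, $|k|\le L$. Its multilinear extension to $[0,1]^{2L+1}$ takes values in $[0,1]$ and is $1$-Lipschitz in each variable. Substituting $\phi\circ f^k$ gives a function with Lipschitz norm at most $e^{CL}$, whose $L^1$ distance from $1_{E_j}$ is $O(L\rho^{dr+1})$. So \eqref{EM} yields $P=\prod_i\mu(E_{j_i})+o(\mu(B)^r)$. Summing and using \eqref{Ej},
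$$\int\prod_{j\le m}\binom{N_j}{r_j}d\mu\longrightarrow\prod_{j\le m}\frac{(\tau p_j/j)^{r_j}}{r_j!}.$$
These are the moments of independent Poisson variables, and they determine the limit. \qed

\subsection{Notes.}
Poisson Laws for hyperbolic systems go back to \cite{Pit,Hir}, and clustering at periodic points is analyzed in \cite{HV}. The Poisson Law at every non-periodic point is proved in \cite{D04} for a class of partially hyperbolic systems; see \cite{AFV} for the dichotomy for expanding maps. That mixing forces compound Poisson limits is a classical principle of extreme value theory \cite{HHL}, and our moment computation follows \cite[Section 2]{DFL}. The uniform bound on clusters comes from Lemma \ref{LmShort}(b). The idea that exponential mixing forces expansion is also used in \cite{DKRH}. For the relation between \eqref{EM} and decay of pair correlations see \cite{MO}.

\section{Flows with integer lap times.}\label{ScFlow}

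\subsection{Blocks.}
A \emph{block} is a compact manifold with boundary, carrying a smooth vector field transverse to the boundary and a smooth positive invariant density. We require that almost every point lie on an orbit segment which enters and leaves through the boundary. The boundary consists of the \emph{entrance} and the \emph{exit}, and both carry the flux density. The \emph{transit map} from the entrance to the exit and the \emph{transit time} are defined almost everywhere.

Near its boundary a block is a product, with vector field $\partial_t$ and density (flux)$\times dt$. So an exit can be glued smoothly to an entrance by any diffeomorphism preserving the flux. Changing the sign of the vector field \emph{reverses} a block. Dividing the field by a smooth positive function, and multiplying the density by that function, changes neither the flux nor the transit map. A \emph{flow box} of smooth positive height $T$ has identity transit map and transit time $T$.

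Let $\T=\R/\Z$. For $a<b<a+1$ put
$$\delta_{a,b}(H)=\kappa-\ln|2\sin\pi(H-a)\sin\pi(H-b)|,\qquad H\in\T .$$
In particular $\delta_{a,a+1/2}(H)=\kappa-\ln|\sin2\pi(H-a)|$. We use finitely many pairs $(a,b)$, and we fix $\kappa$ large enough for all of them in the next lemma, which is proved in Appendix \ref{App}.

\begin{Lem}\label{LmSplit}
Let $A$ be a diffeomorphism of a closed manifold $Z$ preserving a smooth density. If $\kappa$ is large, there is a block with entrance $\T\times Z$ whose exit is the disjoint union of
$$[a,b]\times Z\big/(b,z)\sim(a,Az)\qquad\text{and}\qquad[b,a+1]\times Z\big/(b,z)\sim(a+1,Az).$$
The flux is the product density. For $H\ne a,b$ the transit map is $(H,z)\mapsto(H,z)$ and the transit time is $\delta_{a,b}(H)$. Orbits entering with $H\in\{a,b\}$ converge to equilibria. If $A=\mathrm{id}$, the block is the product of a two-dimensional block with $Z$.
\end{Lem}

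We call this block a \emph{splitter} in the coordinate $H$ with \emph{cuts} $a,b$. Unless stated otherwise, $A=\mathrm{id}$.

Follow a splitter by its reverse and double the speed. The result is the product of a surface with $Z$, with identity transit map and transit time $\delta_{a,b}$. Add to its vector field a divergence free field $V$ on $Z$, with flow $\psi^s$. Then divide by a smooth function $\gamma>0$ on $Z$. We obtain the \emph{clock} in $H$ with field $V$ and weight $\gamma$, whose transit map and time are
\begin{equation}\label{Clock}
(H,z)\mapsto(H,\psi^{\delta_{a,b}(H)}z),\qquad\int_0^{\delta_{a,b}(H)}\gamma(\psi^sz)\,ds.
\end{equation}
The default values are $V=0$ and $\gamma=1$.

\subsection{Two models.}
Let $\Sigma=\T^{d_u}\times\T^{d_s}$ with Lebesgue measure, where $d_u+d_s=d-1$. Its points are written $z=(w,y)$. For an integer $q\ge2$ let $I=(\frac1{2q},\frac3{2q})$, and put
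$$h_1=\delta_{\frac1{2q},\frac3{2q}}(w_1),\qquad h_2=\delta_{\frac14,\frac34}(w_2),\qquad h_3=\delta_{\frac14,\frac34}(w_3).$$
Splitters and clocks in $w_1,w_2,w_3$ have these cuts unless others are named.

\smallskip
\noindent{\sc Model I} (for Theorem \ref{ThA}). Take $d_s=1$ and $q=2$. Let $\sigma:\Sigma\to\Sigma$ replace $w_1$ by $\frac12-w_1$. Put $h=h_1$, $u=4h$ and $\omega=0$.

\smallskip
\noindent{\sc Model II} (for Theorems \ref{ThB}(b) and \ref{ThC}). Take $d_s=3$, so that $d_u\ge3$. Let $q\ge2$ be divisible by every $j$ with $p_j>0$. Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ act on the coordinates $(w_1,y_3)$, and put $\lambda=(3+\sqrt5)/2$. Let $\alpha\in\R^2$ satisfy $A\alpha=\lambda^{-1}\alpha$ and have first component $1/q$. Let $\sigma$ translate $(w_1,y_3)$ by $\alpha$. Put
$$h=h_1+h_2+h_3,\qquad u=4h+2h_2 .$$
Divide $I$, up to endpoints, into open intervals $I_j$ of lengths $p_j/q$. Choose a smooth function $\omega:\T\to[0,\frac1{2q}]$ with
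\begin{equation}\label{Omega}
\{\omega>0\}=\bigcup_j\ \bigcup_{0<i<q,\ j\mid i}(I_j+i/q).
\end{equation}

In both models $\sigma$ permutes cyclically the $q$ sets $\{w_1\in I+i/q\}$, which partition $\Sigma$ up to a null set.

\subsection{Rounding the time.}
Fix a smooth nondecreasing $S:\R\to\R$ with $S(\theta+1)=S(\theta)+1$ and $S=0$ on $[-\frac14,\frac14]$. The function $S(\theta)-\theta$ is periodic and has modulus at most $3/4$. In Model II put $\eta=1/100$ and consider the divergence free field
$$V=V_1\partial_{y_1}+V_2\partial_{y_2},\quad V_1=-\eta\sin2\pi y_1\cos2\pi y_2,\quad V_2=\eta\cos2\pi y_1\sin2\pi y_2 .$$
Given $z=(w,y)$, let $\theta\in\R$ be a lift of $y_1$. In Model I put $\theta'=\theta+u(w)$. In Model II let $\theta'$ be the first coordinate of the point of $\R^2$ reached from $(\theta+u(w),y_2)$ by following $V$ for time $h_2$.

\begin{Lem}\label{LmRound}
There are blocks $Q_+,Q_-$ from $\Sigma$ to $\Sigma$, with identity transit maps, whose transit times satisfy
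$$T_+=2-2h+S(\theta')-S(\theta),\qquad T_++T_-=4+2u-4h$$
at every point where $h$ is finite.
\end{Lem}

\begin{proof}
The block $Q_\pm$ consists of six pieces. The second and fourth are omitted in Model I.
\begin{enumerate}
\item For each $h_i$ occurring in $h$, a clock in $w_i$ whose field is a constant multiple of $\partial_{y_1}$. The constants are chosen so that $\theta$ becomes $\theta+u$. The total time is $h$.
\item A clock in $w_2$ with field $V$ and weight $1\pm V_1$. By \eqref{Clock}, the time is $h_2\pm(\theta'-\theta-u)$.
\item A flow box of height $1\pm(S-\mathrm{id})(y_1)$. The time is $1\pm(S(\theta')-\theta')$.
\item A clock in $w_2$ with field $-V$. The time is $h_2$.
\item The clocks of (1) with opposite fields. The time is $h$, and the point is again $z$.
\item A flow box of height $1\mp(S-\mathrm{id})(y_1)$. The time is $1\mp(S(\theta)-\theta)$.
\end{enumerate}
In both models the sum is $T_\pm=2+u-2h\pm\big(S(\theta')-S(\theta)-u\big)$.
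\end{proof}

\subsection{Three more blocks.}\label{SSMore}

\noindent{\sc The switch.} Take three copies of $\Sigma$, called \emph{sheets} $0,1,2$. Pass each through a splitter in $w_1$, permute the three components over $I$ cyclically, and apply the reversed splitters. A point keeps its coordinates. It moves from sheet $i$ to sheet $i+1$ (mod $3$) if $w_1\in I$, and stays on its sheet otherwise. The transit time is $2h_1$.

\smallskip
\noindent{\sc The compressor.} This block occurs only in Model II. Start with a splitter in $w_3$ twisted by the map $A$. Let $W$ be the field $2\partial_{w_3}$ on the first component of its exit, and zero on the second. The $w_2$-circle is still a direct factor, so we may continue with a clock in $w_2$ with field $W$. Denote the exit of this clock by $\Sigma_*$, and the transit map so far by $\Xi:\Sigma\to\Sigma_*$. Finish with a clock in $w_2$ with field $-W$ and the reversed twisted splitter. The second half has transit map $\Xi^{-1}$. Each half takes time $h_2+h_3$, evaluated at the point of $\Sigma$.

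\smallskip
\noindent{\sc The baker block.} For $v\in\T\setminus\{\frac14\}$, let $g_0(v)\in(\frac18,\frac58)$ and $g_1(v)\in(\frac58,\frac98)$ be its preimages under doubling. For $i=1,\dots,d_u$ in turn, put $j=\min(i,d_s)$ and do the following.

Apply a splitter in $w_i$ with cuts $\frac14,\frac34$, and label its exit components by a bit $b\in\{0,1\}$. Glue them to the entrance of a reversed splitter in $y_j$ with cuts $\frac18,\frac58$, using
$$(w_i,y_j)\mapsto(2w_i,y_j'),\qquad y_j'=g_b(y_j).$$
This is an area preserving diffeomorphism on each component, because the half circles involved have been closed up into circles. Then apply a clock in $y_j$ with cuts $\frac38,\frac78$. Since $y_j=2y_j'$, the last two pieces together take time
\begin{equation}\label{Cob}
2\kappa-\ln\tfrac12|\cos4\pi y_j'|=2\kappa+\ln4+\ln|\sin4\pi y_j'|-\ln|\sin4\pi y_j| .
\end{equation}
Denote the transit map of all $d_u$ steps by $G$. It preserves Lebesgue measure, is invertible almost everywhere, and is a skew product over $w\mapsto2w$.

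\subsection{The closed manifold.}
Join the exit of each sheet of the switch to the entrance of the same sheet, through the following pieces in the order listed.
\begin{itemize}
\item Sheet $0$: a flow box of height $1+\chi(w)$, and the baker block. The smooth function $\chi\ge0$ is chosen in Section \ref{ScMix}.
\item Sheet $1$: the block $Q_+$, a flow box of height $1+\omega(w_1)$, the gluing map $\sigma$, and (in Model II) the compressor.
\item Sheet $2$: the gluing map $\sigma^{-1}$, and the block $Q_-$.
\end{itemize}
We get a closed $d$-manifold $M$ with a $C^\infty$ flow $\Phi^t$ preserving a smooth measure $\mu$. Put $f=\Phi^1$.

Let $\Sigma_0$ be the entrance of sheet $0$ of the switch. In Model I let $\Sigma_*$ be the entrance of sheet $1$, and let $\Xi=\mathrm{id}$. For $z\in\Sigma_*$ write $\hat z=(\hat w,\hat y)=\Xi^{-1}z$. An \emph{excursion} is an orbit segment between consecutive crossings of $\Sigma_0$. Finally, let $\mathcal L$ be the set of linear forms $qw_1,2w_1,\dots,2w_{d_u}$.

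\begin{Prop}\label{PrFlow}
(a) Almost every point of $M$ lies on an excursion. The return map to $\Sigma_0$ is $G$, and the return time is $T_0(w)+\beta(Gz)-\beta(z)$, where $\beta(z)=\sum_j\ln|\sin4\pi y_j|$. The function $T_0$ is smooth where all $\cos\pi\ell(w)$, $\ell\in\mathcal L$, are nonzero, and
\begin{equation}\label{Roof}
1\le T_0\le C+C\sum_{\ell\in\mathcal L}\ln\frac1{|\cos\pi\ell|},\qquad\|DT_0\|\le C\sum_{\ell\in\mathcal L}\frac1{|\cos\pi\ell|}.
\end{equation}

(b) An excursion starting at $z^0$ with $w_1\notin I$ misses $\Sigma_*$. If $w_1\in I$, it crosses $\Sigma_*$ exactly at the points $\Xi\sigma^iz^0$, $i=1,\dots,q$. Only the last crossing has $\hat w_1\in I$. The time from any other crossing $z$ to the next one is
\begin{equation}\label{Lap}
3+S(\theta')-S(\theta)+\omega(\hat w_1),
\end{equation}
where $\theta$ and $\theta'$ are computed at $\hat z$.
\end{Prop}

\begin{proof}
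An orbit starting at $z^0\in\Sigma_0$ with $w_1\notin I$ goes directly to the baker block. If $w_1\in I$, it moves to sheet $1$ and makes $q$ laps there, arriving at $\sigma^qz^0$. It then moves to sheet $2$ and makes $q$ laps, arriving at $z^0$. Finally it moves to sheet $0$ and enters the baker block. Almost every entrance point of sheets $1$ and $2$ is reached in this way. This proves the statements about orbits.

A lap from $\Sigma_*$ to $\Sigma_*$ spends time $2h$ in the switch and the compressor, $T_+$ in $Q_+$, and $1+\omega$ in the flow box. Lemma \ref{LmRound} gives \eqref{Lap}.

The blocks $Q_+$ and $Q_-$ are entered at the same points $\sigma^iz^0$, $0\le i<q$. By Lemma \ref{LmRound}, their total contribution depends only on $w$. The only other terms involving $y$ are those in \eqref{Cob}, and they telescope to $\beta\circ G-\beta$. What remains is a sum of bounded smooth terms, of the functions $\kappa-\ln|\cos2\pi w_i|$, and of positive multiples of functions $h_i\circ\sigma^k$. The terms present depend only on whether $w_1\in I$. All singularities, including $w_1\in\partial I$, lie among the simple zeros of the functions $\cos\pi\ell$. This gives \eqref{Roof}.
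\end{proof}

\subsection{Notes.}
Logarithmic transit times at saddles are standard in the study of area preserving flows \cite{Koc}. Undoing the effect of one block by a second block is the principle behind Wilson's plug \cite{Wil}. Here that principle is applied to the irregular part of the transit time as well as to the transit map.

\section{Exponential mixing of all orders.}\label{ScMix}

\subsection{The result.}

\begin{Prop}\label{PrMix}
In both models $\chi$ can be chosen so that $(f,\mu)$ satisfies \eqref{EM}.
\end{Prop}

Then $M$ is connected, since its components are invariant under the flow.

We use the following special case of \cite[Theorem 7.3]{AGY}. Let $\Delta$ be an open cube, partitioned up to a null set into countably many open cubes $\Delta_l$. Let $F$ map each $\Delta_l$ onto $\Delta$ by a homothety of ratio at least $2$. Let $R\ge1$ be $C^1$ on each $\Delta_l$. Denote by $\bar\Psi^t$ the suspension semiflow of $F$ on $\{(w,t):0\le t<R(w)\}$, with normalized Lebesgue measure. Put
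$$\|U\|_0=\sup|U|+\sup\|DU\|,\qquad\|U\|_1=\sup|U|+\sup_w\frac{\mathrm{Var}_{(0,R(w))}U(w,\cdot)}{R(w)},$$
where Var is the total variation. In the first norm $U$ need only be $C^1$ on each set $\{w\in\Delta_l,\ 0<t<R(w)\}$.

\begin{Thm}[Avila, Gou\"ezel, Yoccoz]\label{ThAGY}
Suppose that
\begin{itemize}
\item[(R1)] $\|D(R\circ\mathsf h)\|$ is bounded uniformly over the inverse branches $\mathsf h$ of $F$;
\item[(R2)] $e^{cR}$ is integrable for some $c>0$;
\item[(R3)] $R$ is not of the form $\psi+\varphi\circ F-\varphi$, with $\psi$ constant on each $\Delta_l$ and $\varphi$ of class $C^1$ on $\Delta$.
\end{itemize}
Then $\left|\int U\cdot U'\circ\bar\Psi^t-\int U\int U'\right|\le Ce^{-ct}\|U\|_0\|U'\|_1$ for all $t\ge0$.
\end{Thm}

\subsection{The induced roof.}
Periodic points of $w\mapsto2w$ are dense, so there is one, $w^0$, with $\ell(w^0)\notin\Z$ for all $\ell\in\mathcal L$. Its coordinates are nonzero and have odd denominators. Hence it lies in arbitrarily small open dyadic cubes. Choose such a cube $\Delta$ whose closure contains no other point of the orbit of $w^0$ and no zero of any $\sin\pi\ell$.

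Let $\nu$ be the first return time to $\Delta$ under doubling, and put
$$Fw=2^{\nu}w,\qquad R(w)=\sum_{j<\nu}T_0(2^jw).$$
The cube $\Delta$ is a cylinder of a Bernoulli shift. So $F$ has the form required above, and $\nu$ has exponential tails.

\begin{Lem}\label{LmInd}
We have $R\le C\nu$, and (R1) and (R2) hold. For a suitable $\chi$, (R3) holds too.
\end{Lem}

\begin{proof}
Fix $\ell\in\mathcal L$ and $w\in\Delta_l$. Let $a_j=|\sin\pi2^j\ell(w)|$ and $c_j=|\cos\pi2^j\ell(w)|$. Then $a_{j+1}=2a_jc_j$, and $a_\nu\ge c$ by the choice of $\Delta$. In particular $a_j,c_j\ne0$ for $j<\nu$, so $R$ is smooth on $\Delta_l$. The numbers $b_j=2^j/a_j$ satisfy $b_j\ge2^j$, $b_{j+1}=b_j/c_j$ and $b_\nu\le C2^\nu$. Therefore
$$\prod_{j<\nu}\frac1{c_j}=\frac{b_\nu}{b_0}\le C2^\nu,\qquad\sum_{j<\nu}\frac{2^j}{c_j}\le\sum_{j<\nu}(2^j+b_{j+1}-b_j)\le C2^\nu .$$
By \eqref{Roof}, the first bound gives $R\le C\nu$, and hence (R2). The second gives $\|DR\|\le C2^\nu$, which is (R1).

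Let $\mathsf h$ be the inverse branch fixing $w^0$. Let $\chi_0\ge0$ be a nonzero smooth function with compact support in a cube $\Delta_l\ne\mathsf h(\Delta)$. Changing $\chi$ from $0$ to $\chi_0$ adds $\chi_0$ to $R$. If (R3) failed for both choices, then $\chi_0=\psi+\varphi\circ F-\varphi$ with $\psi,\varphi$ as in (R3). Composing with $\mathsf h$ gives $D\varphi=D(\varphi\circ\mathsf h)$, and so $D\varphi=D(\varphi\circ\mathsf h^n)\to0$. Thus $\chi_0$ would be constant on $\Delta_l$, a contradiction.
\end{proof}

From now on $\chi$ is fixed so that (R3) holds.

\subsection{Removing the contracting variables. Proof of Proposition \ref{PrMix}.}
Let $\Psi^t$ be the suspension with roof $R(w)$ of the first return map of $G$ to $\Delta\times\T^{d_s}$. Let $\mathbf m$ be its normalized Lebesgue measure. Forgetting $y$ gives the semiflow $\bar\Psi^t$. By Proposition \ref{PrFlow}(a), the return time to $\Sigma_0$ is cohomologous to $T_0$. Consequently
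$$\Pi(w,y,t)=\Phi^{t-\beta(y)}(w,y),\qquad(w,y)\in\Sigma_0,$$
is a measure preserving conjugacy from $(\Psi,\mathbf m)$ to $(\Phi,\mu)$.

Fix $y^0$ with irrational coordinates. The maps $g_b$ preserve irrationality, so the forward orbit of $(w,y^0)$ never meets a cut in the $y$ variables. Hence, for almost every $w$, the relation $\Phi^s\Pi=\Pi\Psi^s$, $s\ge0$, also holds at $(w,y^0,t)$.

\begin{Lem}\label{LmAppr}
Let $\|\phi\|_{C^1(M)}\le1$ and $s\ge1$. The function
$$U(w,t)=1_{\{\nu(w)\le s\}}\,\phi\big(\Phi^s\Pi(w,y^0,t)\big)$$
satisfies $|U|\le1$, $|\partial_tU|\le C$, $\|U\|_0\le e^{Cs}$ and $\|\phi\circ\Phi^s\circ\Pi-U\|_{L^1(\mathbf m)}\le Ce^{-cs}$.
\end{Lem}

\begin{proof}
As $\Phi$ is a smooth flow on a closed manifold, $\|D\Phi^t\|\le e^{C|t|}$. Together with $R\le C\nu$, this gives the first three bounds.

For the last one, put $P=\{0,\frac14,\frac12\}$ and note that $2P\subset P$. So each $g_b$ maps an arc disjoint from $P$ onto an arc of half the length, again disjoint from $P$. The images of $g_1$, $g_0g_1$ and $g_1g_0g_1$ are
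$$(\tfrac58,\tfrac98),\qquad(\tfrac5{16},\tfrac9{16}),\qquad(\tfrac{21}{32},\tfrac{25}{32}),$$
and the last arc is disjoint from $P$. Thus, once a coordinate $y_j$ has received the consecutive bits $1,0,1$, every further bit halves the length of the arc of its possible values.

The bits are independent and fair for Lebesgue measure in $w$, because doubling maps each half circle bijectively onto the circle. The $w$-marginal of $\mathbf m$ has an $L^2$ density. So, outside a set of $\mathbf m$-measure $Ce^{-cn}$, every $y_j$ receives the word $1,0,1$ during the first $n$ iterates of $G$.

Write $\Psi^s(w,y,t)=(w',y',t')$ and $\Psi^s(w,y^0,t)=(w',y'',t')$. The point $(w',y',t')$ has law $\mathbf m$. Given a small $\eps>0$, outside a set of exponentially small measure in $s$ we have
$$\nu(w)\le s,\qquad t'\le\eps s,\qquad|\sin4\pi y_j'|\ge e^{-\eps s}\ \text{ for all }j.$$
Since $R\le C\nu$, the orbit has then made at least $2c_0s$ iterates of $G$, with $c_0>0$ independent of $\eps$. Discarding another exponentially small set, we get $d(y',y'')\le C2^{-c_0s}$. For small $\eps$ it follows that $|\beta(y')|\le C\eps s$ and $|\beta(y')-\beta(y'')|\le Ce^{\eps s}2^{-c_0s}$. Therefore
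$$d\big(\Pi(w',y',t'),\Pi(w',y'',t')\big)\le Ce^{C\eps s}2^{-c_0s},$$
which is exponentially small if $\eps$ is small enough.
\end{proof}

Now let $\|\phi_i\|_{C^1}\le1$ for $0\le i\le r$, and let the gaps between $k_0<\dots<k_r$ be at least $n$. Apply Lemma \ref{LmAppr} to each $\phi_i$. By invariance of $\mu$,
$$\int\prod_i\phi_i\circ f^{k_i}\,d\mu=\int U_0\cdot U'\circ\bar\Psi^{k_1-k_0}+O(e^{-cs}),\qquad U'=\prod_{i\ge1}U_i\circ\bar\Psi^{k_i-k_1}.$$
Along an orbit segment of length $R\ge1$, each factor of $U'$ has bounded derivative, apart from at most $R+1$ jumps of size at most $2$. Hence $\|U'\|_1\le Cr$, whatever the times $k_i$ are. Theorem \ref{ThAGY} splits off $\int U_0$ with an error $O(e^{Cs-cn})$. Repeat this $r$ times, use $\int U_i=\int\phi_i\,d\mu+O(e^{-cs})$, and take $s$ to be a small multiple of $n$. We obtain \eqref{EM} for $C^1$ functions, and then for Lipschitz functions by smoothing. \qed

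\subsection{Notes.}
Theorem \ref{ThAGY} rests on the method of Dolgopyat \cite{D98}, in the form given by Baladi and Vall\'ee \cite{BV}. Smooth conservative systems that are singularly conjugate to hyperbolic ones appear in the blow-up construction of Katok and Lewis \cite{KL}. Jiang and Zhang \cite{JZ} recently transferred exponential mixing through a singular conjugacy to obtain a flow with equilibria on $\T^3$. Our treatment of $\Pi$ uses a cutoff of the same kind.

\section{Limit laws in the two models.}\label{ScVisits}

\subsection{The centers.}
In Model I let $x$ be any point of $\Sigma_*$ with $w_1=\frac14$ and $|y_1|<\frac14$. In Model II let $x$ be a point of the first component of $\Sigma_*$ with
$$w_2=\tfrac14,\qquad w_3=\tfrac12,\qquad y_1=y_2=0.$$
In both cases $x$ lies on a cut of the block which it enters. Its forward orbit accumulates only on a saddle manifold in the interior of that block. So $x$ is not recurrent.

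Near $x$ we use the coordinates $(z,t)\mapsto\Phi^tz$, $z\in\Sigma_*$, in which $\mu$ is a multiple of Lebesgue measure. Fix any Riemannian metric. Then $B=B(x,\rho)$ lies between two coordinate cubes centered at $x$ with sides comparable to $\rho$. If $z'=\Phi^Tz$ is another crossing of $\Sigma_*$ near $x$, then
\begin{equation}\label{Visit}
f^k(z,t)=(z',t+k-T)\quad\text{for integers }k\text{ close to }T.
\end{equation}
Every visit to $B$ comes from a crossing, and a crossing produces at most one visit.

\subsection{Model I. Proof of Theorem \ref{ThA}.}
Let $\mathcal C\subset B$ be a cube centered at $x$ with side $4a\rho$, where $a>0$ is fixed. It is invariant under $(z,t)\mapsto(\sigma z,t)$. Consider its points with $w_1=\frac14-s$, $a\rho<s<2a\rho$. They have $w_1\notin I$. By \eqref{Lap}, the next crossing is at $\sigma z$, after time
$$T=3+S(y_1+u)=O(|\ln\rho|),\qquad u=4\kappa-4\ln\sin2\pi s .$$
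On this range of $s$, the function $u$ varies by $4\ln2+o(1)>2$, and its derivative has modulus comparable to $1/\rho$. So for each $y_1$, a definite proportion of the values of $s$ put $y_1+u$ within $\frac14$ of an integer. For these values $T$ is a positive integer, and $f^T(z,t)=(\sigma z,t)\in B$. We conclude that
$$\limsup_{\rho\to0}p_1(\rho)<1 .$$
By Proposition \ref{PrMix} and Theorem \ref{ThCluster}, every limit law is $\CP(\tau,\bp)$ with $p_1<1$. Its variance $\tau\sum_jjp_j$ exceeds its mean $\tau$, so it is not Poisson.

The metric was arbitrary, and $\Phi^t$ commutes with $f$ and preserves $\mu$. So the conclusion holds at every $\Phi^tx$. As $x$ and $t$ vary, these points fill a disc of dimension $d-1$. \qed

\subsection{Model II. Proof of Theorem \ref{ThB}(b).}

\begin{Lem}\label{LmExc}
The points of $B$ which visit $B$ at some time $|k|\le L$ during a different excursion form a set of $\mu_B$-measure $O(L^2\rho)$.
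\end{Lem}

\begin{proof}
The coordinate $w_2$ is the same at all crossings of one excursion, and it doubles from one excursion to the next. Under $\mu_B$ it has density $O(1/\rho)$ on an interval of length $O(\rho)$ about $\frac14$. A visit in the $i$-th following excursion requires $2^iw_2=\frac14+O(\rho)$ mod $1$. Since $2^i/4\in\{0,\frac12\}$ mod $1$, this is impossible unless $2^i\rho\ge c$. When $2^i\rho\ge c$, its probability is $O(\rho)$.

Each excursion lasts at least one unit of time. So the set of points with such a visit at a positive time has $\mu_B$-measure $O(L\rho)$. The points with such a visit at a negative time lie in the first $L$ images of that set.
\end{proof}

\begin{Lem}\label{LmGood}
There is a set of \emph{good} points $(z,t)\in B$, of $\mu_B$-measure $1-O(\rho^{\eta/3})$, with the following properties.

(a) The distance from $(z,t)$ to $\partial B$ is at least $\rho^2$, and all $q$ crossings of its excursion lie within $O(\rho^3)$ of $z$.

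(b) Each lap time \eqref{Lap} between these crossings is $O(|\ln\rho|)$ and belongs to $\Z+\omega(\hat w_1)$, where $\hat w_1$ refers to the start of the lap.

\noindent Moreover, the law of $\hat w_1$ under $\mu_B$ is within $O(\rho)$ of the uniform law in total variation.
\end{Lem}

\begin{proof}
By the definition of the compressor,
$$(\hat w_1,\hat y_3)=A^{-k}(w_1,y_3),\qquad\hat w_3=w_3-2h_2+k/2\in(\tfrac14,\tfrac34),$$
and the other coordinates of $\hat z$ are those of $z$. The integer $k=4h_2+O(1)$ depends only on $(w_2,w_3)$. On $B$ we have $h_2\ge|\ln\rho|-C$. Since $4\ln\lambda>3$, it follows that $\lambda^{-k}=O(\rho^3)$. The map $\Xi\sigma\Xi^{-1}$ translates $(w_1,y_3)$ by $A^k\alpha=\lambda^{-k}\alpha$. This gives (a), after removing a boundary layer of relative measure $O(\rho)$.

Up to relative measure $O(\rho)$, the ball $B$ is a disjoint union of segments parallel to $\alpha$, of lengths $q|\alpha|\lambda^{-k}$. Along each of them $\hat w_1$ runs once around $\T$ at constant speed, while $\hat w_2,\hat w_3,y_1,y_2$ are constant. This proves the last assertion. The other crossings of the excursion have the same four constants, with $\hat w_1$ replaced by $\hat w_1+i/q$. So the estimates below apply to each of them.

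Remove the points for which, at some crossing, one of $\hat w_1,\hat w_2,\hat w_3$ is within $\rho^2$ of a cut. By the formulas above, they have relative measure $O(\rho)$. For the remaining points
$$|\ln\rho|-C\le h_2\le2|\ln\rho|+C,\qquad u(\hat w)=O(|\ln\rho|).$$
In particular the lap times are $O(|\ln\rho|)$.

Next remove the points for which, at some crossing, $y_1+u(\hat w)$ is within $\eps=\rho^\eta$ of $\frac12+\Z$. Along one of our segments this quantity is $4h_1(\hat w_1)$ plus a constant. On each of the two arcs between the cuts we have $h_1''\ge2\pi^2$. So the preimage under $4h_1$ of an interval of length $2\eps$ has measure $O(\sqrt\eps)$. On $\{h_1\le|\ln\eps|\}$ only $O(|\ln\eps|)$ such intervals matter, and the complement of this set has measure $O(\eps)$. Thus we have removed relative measure $O(\eps^{1/3})$.

It remains to check that $S(\theta')\in\Z$ for the points that are left; clearly $S(\theta)\in\Z$. Follow $V$ from $(y_1+u,y_2)$ for time $h_2$. Since $|V_2|\le2\pi\eta|y_2|$, the second coordinate stays $O(\rho^{1-4\pi\eta})$. Hence $\cos2\pi y_2\ge\frac12$ throughout. The distance $v$ from the first coordinate to $\frac12+\Z$ therefore satisfies
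$$\dot v\ge\tfrac\eta2\sin2\pi v\ge0,\qquad\text{and}\qquad\dot v\ge2\eta v\ \text{ while }v\le\tfrac14 .$$
Initially $v\ge\rho^\eta$, and $\rho^\eta e^{2\eta h_2}\to\infty$. So $v\ge\frac14$ at the end. This means that $\theta'$ is within $\frac14$ of an integer, and (b) follows from \eqref{Lap}.
\end{proof}

Consider a good point. The coordinate $w_1^0\in I$ at the start of its excursion is the reduction of $\hat w_1$ modulo $1/q$. By Lemma \ref{LmGood} it is asymptotically uniform on $I$, so it belongs to $I_j$ with probability $p_j+o(1)$.

Suppose that $w_1^0\in I_j$. The time from the $i$-th crossing to the next equals $\omega(w_1^0+i/q)$ modulo $1$. By \eqref{Omega}, this number is nonzero exactly when $j$ divides $i$. So the $q$ crossings fall into consecutive groups of $j$, and time differences within a group are integers. By \eqref{Visit} and Lemma \ref{LmGood}(a), each crossing in the group of $z$ produces a visit to $B$, at a time $O(|\ln\rho|)$.

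The time from $z$ to a crossing in another group differs from an integer by a nonempty sum of positive values $\omega(w_1^0+i/q)$, and this sum is at most $\frac12$. The measure of $\{0<\omega\le C\rho\}$ tends to zero. So with probability $1-o(1)$ all these sums exceed $C\rho$, and by \eqref{Visit} the other groups produce no visit.

Together with Lemma \ref{LmExc}, this shows that $p_j(\rho)\to p_j$ for every $j$. Proposition \ref{PrMix} and Theorem \ref{ThCluster} complete the proof. \qed

\subsection{Notes.}
Clusters without periodicity were known when the map is discontinuous at the center \cite{AFV}, or when the target surrounds several points of one orbit \cite{AFFR}. With arbitrary measurable targets, every admissible return time law occurs in every aperiodic ergodic system \cite{Lac}. In our examples the map and the measure are smooth, and the targets are balls of any Riemannian metric.

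The following cases are not settled here.

\begin{Que}
Does the conjecture of \cite{DFL} hold on surfaces? Does it hold, in any dimension, at points with a dense orbit? Is Theorem \ref{ThB}(b) true for $3\le d\le6$?
\end{Que}

\section{MultiLog Law with clusters.}\label{ScLog}

\subsection{Admissible targets.}
We use the multiple Borel Cantelli Lemma in the following form. It is \cite[Corollary 3.8]{DFL}, whose mixing hypothesis follows from \eqref{EM} by \cite[Appendix A]{DFL}.

\begin{Thm}[Dolgopyat, Fayad, Liu]\label{ThDFL}
Assume \eqref{EM}. Let $\Omega_\rho$ be sets which increase with $\rho$ and have measure comparable to $\rho^d$. Suppose that for small $\rho$:
\begin{itemize}
\item[(Appr)] there are $0\le\phi^-\le1_{\Omega_\rho}\le\phi^+\le1$ with $\|\phi^\pm\|_{\rm Lip}\le\rho^{-C}$ and $\int(\phi^+-\phi^-)\,d\mu\le\rho^{d+c}$;
\item[(Mov)] $\mu(\Omega_\rho\cap f^{-k}\Omega_\rho)\le\rho^{d+c}$ for $1\le k\le\ln^2\rho$.
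\end{itemize}
Let $s>0$ and $\rho_n=n^{-1/d}(\ln n)^{-s}$. If $s\le1/(rd)$, then almost every orbit visits $\Omega_{\rho_n}$ at least $r$ times by time $n$, for infinitely many $n$. If $s>1/(rd)$, then almost surely this happens for only finitely many $n$.
\end{Thm}

Take Model II with $p_m=1$ and $q=m$, so that $\omega=0$. Put
$$\Omega_\rho=\{(z,t)\in B(x,\rho):\ \hat w_1\in I\}.$$
These sets increase with $\rho$, and Lemma \ref{LmGood} gives the required measure. An excursion has only one crossing with $\hat w_1\in I$, so (Mov) follows from Lemma \ref{LmExc}.

For (Appr), it is enough that the $\rho^{C}$-neighborhood of $\partial\Omega_\rho$ have measure $O(\rho^{d+1})$ for some $C$. The part of $B$ with $|w_2-\frac14|\le2\rho^2$ has such measure. Where $|w_2-\frac14|\ge\rho^2$, the transit map of the clock following $\Sigma_*$ preserves volume, and its derivative is bounded by a power of $1/\rho$. The set $\{\hat w_1\in I\}$ is the preimage under this map of a fixed set with piecewise smooth boundary. This proves (Appr).

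\subsection{Proof of Theorem \ref{ThC}.}
Let $\bar\rho_i=2^{-i/d}$. Apply Lemma \ref{LmGood} at these radii, together with the classical Borel Cantelli Lemma. Almost surely, for all large $i$, every visit to $B(x,\bar\rho_i)$ by time $2^{i+1}$ is good, and none occurs by time $i^2$.

Let $2^i\le n<2^{i+1}$ be large, so that $\rho_n\le\bar\rho_i$. Each visit to $B(x,\rho_n)$ by time $n$ then belongs to a group of $m$ iterates, one for each crossing of its excursion. These iterates occur at times in $[1,2n]$, and their mutual distances are $O(\bar\rho_i^{\,3})=o(\rho_n)$. Exactly one of them has $\hat w_1\in I$. Writing $r'=\lceil r/m\rceil$, we obtain two implications:
\begin{itemize}
\item $r$ visits to $B(x,\rho_n)$ by time $n$ give $r'$ visits to $\Omega_{2\rho_n}$ by time $2n$;
\item $r'$ visits to $\Omega_{\rho_n}$ by time $n$ give $r$ visits to $B(x,2\rho_n)$ by time $2n$.
\end{itemize}
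The factors of $2$ are absorbed by an arbitrarily small decrease of $s$. By Theorem \ref{ThDFL}, almost surely the inequality $d_n^{(r)}(x,\xi)<n^{-1/d}(\ln n)^{-s}$ holds infinitely often if $s<1/(r'd)$, and finitely often if $s>1/(r'd)$. This is the assertion. \qed

\subsection{Notes.}
The exponent $1/d$ for all $r$ is obtained in \cite[Section 4]{DFL} from very close approximation of the center by periodic points, which allows clusters of any size. In Theorem \ref{ThC} the clusters have size $m$, so $r$ visits require $\lceil r/m\rceil$ separate clusters.

\appendix
\section{The splitter. Proof of Lemma \ref{LmSplit}.}\label{App}

For a small $\eps>0$ consider the region
$$P=\{(v_1,v_2)\in\R^2:\ |v_1v_2|<\eps,\ |v_1^2-v_2^2|\le1\}$$
with the area preserving field $v_1\partial_{v_1}-v_2\partial_{v_2}$. The function $J=v_1v_2$ is a first integral, and $v_1^2-v_2^2$ increases along nonconstant orbits. Orbits enter through the two arcs $v_2^2-v_1^2=1$, $\pm v_2>0$. They leave through the two arcs $v_1^2-v_2^2=1$, $\pm v_1>0$. On each arc $J\in(-\eps,\eps)$ is a coordinate, and the flux is $|dJ|$.

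Define $e(J)>0$ by $e(J)^2=(1+\sqrt{1+4J^2})/2$. An orbit with $J\ne0$ enters with $|v_1|=|J|/e(J)$ and leaves with $|v_1|=e(J)$. So its transit time is $\ln(e(J)^2/|J|)$. Orbits entering with $J=0$ converge to the origin.

Form $P\times Z$, with no motion in $Z$. Identify the entrance point $(J,z)$ on the arc $v_2>0$ with $(a+J,Az)\in\T\times Z$. Identify the entrance point $(J,z)$ on the arc $v_2<0$ with $(b+J,z)$. Extend the transit time to a smooth positive function $T$ on $\T\setminus\{a,b\}$. Take the flow box of height $T$ over $(\T\setminus\{a,b\})\times Z$, and attach it to $P\times Z$ by identifying the orbit segments which have the same entrance point. The vector fields and densities agree on the overlap. The resulting manifold is covered by two compact sets: $\{|J|\le\eps/2\}\times Z$, and the part of the flow box where $H$ is at distance at least $\eps/2$ from the cuts. Thus it is a block with entrance $\T\times Z$.

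The exit arc $v_1>0$ receives its half $J>0$ from the right of $a$, and its half $J<0$ from the left of $b$. It therefore joins $(b,z)$ to $(a,Az)$ and closes up $[a,b]\times Z$. In the same way the arc $v_1<0$ closes up $[b,a+1]\times Z$. This gives the stated exit and transit map.

Finally, $T$ and $\delta_{a,b}$ have the same logarithmic singularities. Hence $\delta_{a,b}-T$ extends smoothly to $\T$, and it is positive when $\kappa$ is large. Placing a flow box of this height in front of the block gives the stated transit time. \qed

\begin{thebibliography}{99}

\bibitem{AGY} Avila, A., Gou\"ezel, S., Yoccoz, J.-C.: Exponential mixing for the Teichm\"uller flow. {\it Publ. Math. IH\'ES} {\bf 104} (2006), 143--211.

\bibitem{AFV} Ayta\c{c}, H., Freitas, J. M., Vaienti, S.: Laws of rare events for deterministic and random dynamical systems. {\it Trans. Amer. Math. Soc.} {\bf 367} (2015), 8229--8278.

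\bibitem{AFFR} Azevedo, D., Freitas, A. C. M., Freitas, J. M., Rodrigues, F. B.: Clustering of extreme events created by multiple correlated maxima. {\it Physica D} {\bf 315} (2016), 33--48.

\bibitem{BV} Baladi, V., Vall\'ee, B.: Exponential decay of correlations for surface semi-flows without finite Markov partitions. {\it Proc. Amer. Math. Soc.} {\bf 133} (2005), 865--874.

\bibitem{D98} Dolgopyat, D.: On decay of correlations in Anosov flows. {\it Ann. of Math.} {\bf 147} (1998), 357--390.

\bibitem{D04} Dolgopyat, D.: Limit theorems for partially hyperbolic systems. {\it Trans. Amer. Math. Soc.} {\bf 356} (2004), 1637--1689.

\bibitem{DFL} Dolgopyat, D., Fayad, B., Liu, S.: Multiple Borel Cantelli Lemma in dynamics and MultiLog law for recurrence. {\it J. Mod. Dyn.} {\bf 18} (2022), 209--289. Numbering refers to arXiv:2103.08382.

\bibitem{DKRH} Dolgopyat, D., Kanigowski, A., Rodriguez Hertz, F.: Exponential mixing implies Bernoulli. {\it Ann. of Math.} {\bf 199} (2024), 1225--1292.

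\bibitem{HV} Haydn, N., Vaienti, S.: The compound Poisson distribution and return times in dynamical systems. {\it Probab. Theory Related Fields} {\bf 144} (2009), 517--542.

\bibitem{Hir} Hirata, M.: Poisson law for Axiom A diffeomorphisms. {\it Ergodic Theory Dynam. Systems} {\bf 13} (1993), 533--556.

\bibitem{HHL} Hsing, T., H\"usler, J., Leadbetter, M. R.: On the exceedance point process for a stationary sequence. {\it Probab. Theory Related Fields} {\bf 78} (1988), 97--112.

\bibitem{JZ} Jiang, N., Zhang, W.: A smooth autonomous flow with exponential mixing on the three-torus. arXiv:2610.15717.

\bibitem{KL} Katok, A., Lewis, J.: Global rigidity results for lattice actions on tori and new examples of volume-preserving actions. {\it Israel J. Math.} {\bf 93} (1996), 253--280.

\bibitem{Koc} Kochergin, A. V.: Nondegenerate saddles and the absence of mixing. {\it Mat. Zametki} {\bf 19} (1976), 453--468.

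\bibitem{Lac} Lacroix, Y.: Possible limit laws for entrance times of an ergodic aperiodic dynamical system. {\it Israel J. Math.} {\bf 132} (2002), 253--263.

\bibitem{MO} Maldonado, A., O'Hare, T. A.: Exponentially mixing SRB measures with exponential Pesin tails are exponentially mixing of all orders. arXiv:2612.36292.

\bibitem{Pit} Pitskel, B.: Poisson limit law for Markov chains. {\it Ergodic Theory Dynam. Systems} {\bf 11} (1991), 501--513.

\bibitem{Wil} Wilson, F. W.: On the minimal sets of non-singular vector fields. {\it Ann. of Math.} {\bf 84} (1966), 529--536.

\end{thebibliography}
\end{document}
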